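\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Th}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\x}{\times}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fix}{\operatorname{fix}}
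\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\maps}{\operatorname{Maps}}
\newcommand{\reread}{\operatorname{reread}}
\newcommand{\diag}{\overline{\operatorname{diag}}}
\newcommand{\Int}{\operatorname{int}}

\title{The string topology coproduct and the trace of the torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the obstruction classes of Wahl and of Kenigsberg--Porcelli to the homotopy invariance of the string coproduct both agree, in homology, with the trace of the Whitehead torsion. We extend Naef's formula from homotopy equivalences to maps that are acyclic over the coefficient ring, and from the coproduct to all relative intersection products. We then determine exactly which maps of invertible degree respect these products. Wahl's coproducts for higher dimensional loops turn out to be simple homotopy invariants, and none of them is a homotopy invariant.
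\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a closed connected oriented smooth $n$-manifold, with free loop space $\La M$. We take homology with coefficients in a commutative ring $R\ne0$. The Chas--Sullivan product $\wedge$ on $H_*(\La M)$ concatenates loops whose basepoints meet \cite{CS}. The coproduct of Sullivan and Goresky--Hingston \cite{Sul,GH},
$$\vee: H_p(\La M)\longrightarrow H_{p+1-n}(\La M\x\La M,\ M\x\La M\cup\La M\x M),$$
cuts a loop at the times when it returns to its basepoint.

The product is homotopy invariant \cite{CKS}, but Naef found that the coproduct is not \cite{Nae}. He proposed that the error for a homotopy equivalence $f:M_1\to M_2$ is a commutator with a class in $H_1(\La M_2,M_2)$. There are now three theorems of this shape, with three differently defined classes. Naef and Safronov \cite{NS} use the trace of the Whitehead torsion of $f$. Kenigsberg and Porcelli \cite{KP} use the fixed points of a deformation retraction. We write $\T^{KP}_f$ for the resulting homology class, which they identify with the trace of the torsion when $\pi_2M_2=0$, using \cite{GN}. Wahl \cite[Thm 1]{Wah} uses a class $\T^W_f$ made from the \emph{fake diagonal} $\{(m,m')\mid f(m)=f(m')\}$ and a coherent homotopy inverse of $f$. Both \cite{KP} and \cite{Wah} conjecture that the three classes coincide. We prove this conjecture, and we extend the formula beyond homotopy equivalences.

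Put $\pi=\pi_1M_2$. A map $f:M_1\to M_2$ of closed oriented $n$-manifolds is \emph{$R$-acyclic} if it induces an isomorphism on homology with local coefficients in $R[\pi]$. Its degree is then a unit in $R$, and its mapping cone has a torsion $\tau(f)\in K_1(R[\pi])/\pm\pi$. The Dennis trace over $R$ gives a homomorphism
$$\tr: K_1(R[\pi])\cong K_1(C_*\Omega M_2)\to HH_1(C_*\Omega M_2)\cong H_1(\La M_2)\to H_1(\La M_2,M_2),$$
which vanishes on $\pm\pi$.

Given $A\in H_*(\La M)$ and $T\in H_1(\La M,M)$, intersecting basepoints yields a class $A\cdot T$ of pairs of loops $(\al,\ga)$. Let $\diag(T)\wedge A$ and $A\wedge\diag(T)$ be its images under
\begin{equation}\label{eq:lr}
(\al,\ga)\mapsto(\bar\ga,\ga*\al)\qquad\text{and}\qquad(\al,\ga)\mapsto(\al*\bar\ga,\ga),
\end{equation}
where $\bar\ga$ is $\ga$ run backwards. Up to sign conventions, which we fix in Section~\ref{sec:int}, these are the two terms of \cite[Thm 1]{Wah}.

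\begin{Th}\label{thm:formula}
Let $f:M_1\to M_2$ be an $R$-acyclic map of degree $d$. For every $A\in H_*(\La M_1)$,
$$\vee_2(f_*A)-d\,f_*(\vee_1A)=\diag(\tr\tau(f))\wedge f_*A-f_*A\wedge\diag(\tr\tau(f)).$$
\end{Th}

\begin{Th}\label{thm:compare}
Let $f$ be a degree $1$ homotopy equivalence and let $R=\Z$. Then
$$\T_f^W=\tr\tau(f)=\T_f^{KP}\ \in H_1(\La M_2,M_2).$$
\end{Th}

The two geometric classes are oriented in Section~\ref{sec:compare}. Other conventions change them by signs depending only on dimensions.

For homotopy equivalences, Theorem~\ref{thm:formula} is the theorem of Naef--Safronov, and by Theorem~\ref{thm:compare} it is also Wahl's. Our proof uses neither. An acyclic map need not be injective on $\pi_1$, nor have degree $\pm1$. Examples are the collapse $M\#\Sigma\to M$ for a homology sphere $\Sigma$, and, with $R=\Z[1/d]$, any map of lens spaces of the same dimension that is an isomorphism on $\pi_1$. If $M_2$ is simply connected, the torsion comes from $K_1(R)$ and has zero trace, so every $R$-homology equivalence respects the coproduct up to its degree. For the coproduct on the \emph{based} loop space, maps other than equivalences have been studied by Clivio \cite{Cli}.

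As in \cite{NRW,Wah}, we treat the coproduct as one of many intersection products. A \emph{pair over $M$} is a fibration $\E\to M\x M$ together with a subfibration $\R$ of its restriction $\E|_M$ to the diagonal; this is Assumption (B) of \cite{Wah}. Such a pair has an intersection product
$$\Int_M:H_p(\E,\R)\longrightarrow H_{p-n}(\E|_M,\R).$$
For $a\in H_{p-1}(\R)$ and $T\in H_1(\La M,M)$, transport along the loops of $T$ makes $a\cdot T$ a class in the same target. We say that a map $f$ of degree $d$ \emph{respects relative intersection products} if $\Int_{M_2}F_*=d\,F_*\Int_{M_1}$ for every map of pairs $F:(\E_1,\R_1)\to(\E_2,\R_2)$ over $f\x f$. It \emph{respects absolute intersection products} if this holds whenever $\R_1=\R_2=\emptyset$.

\begin{Th}\label{thm:general}
Let $f:M_1\to M_2$ be a map whose degree $d$ is a unit in $R$.
\begin{enumerate}[(i)]
\item If $f$ is $R$-acyclic, then for every $F$ as above and $A\in H_p(\E_1,\R_1)$,
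$$\Int_{M_2}(F_*A)-d\,F_*\Int_{M_1}(A)=(-1)^p\,F_*(\del A)\cdot\tr\tau(f).$$
\item $f$ respects absolute intersection products if and only if it is $R$-acyclic.
\item $f$ respects relative intersection products if and only if it is $R$-acyclic and $\tr\tau(f)=0$.
\end{enumerate}
\end{Th}

So among maps of invertible degree, the acyclic ones are the exact range of a formula such as (i). In (iii) the trace is detected by a single pair, the compactified configuration space of two points relative to its boundary. The coproduct alone does not suffice: Proposition~\ref{prop:invisible} gives a homotopy equivalence with $\tr\tau(f)\neq0$ that respects the integral coproduct. In particular the error term does not determine the obstruction class.

For the proof, we place the diagonal and the fake diagonal in the homotopy fibre product of $M_1$ with itself over $M_2$, in the manner of \cite{HQ}. When $f$ is acyclic there is an essentially unique homology from the fake diagonal to $d$ times the diagonal. Its intersection with the diagonal defines a class $T_f$, which governs the error terms. We then construct this homology in two ways, from Wahl's homotopy data and from a chain contraction of the mapping cone of $f$.

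The principle that the non-invariance comes from a local trivialization of the trace of the identity, to be compared with a triangulation, is due to Naef--Safronov. For homotopy equivalences, part (i) above is close to their Theorem B. Our chain level trace is a version over $C_*\Omega M$ of the one of Geoghegan--Nicas \cite{GN}, and our local matrices come from \cite{RW}. See also \cite{RT} for a simplicial model of the coproduct.

\subsection*{Higher dimensional loops}

Let $\La^rM=\maps(I^r/\del I^r,M)$ and $T^r=S^1\x\del I^r$. Wahl defines coproducts
$$\vee^r:H_p(\La^rM)\longrightarrow H_{p+r-n}(\maps(T^r,M),\R_{T^r}),$$
recalled in Section~\ref{sec:coproduct}, with $\vee^1$ the string coproduct. She expresses their failure of invariance in terms of $\T^W_f$ \cite[Thm 3]{Wah}. This leaves open whether they are invariant under simple homotopy equivalences, and whether the error term is ever non-zero for $r\ge2$.

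\begin{Th}\label{thm:higher}
Let $r\ge1$.
\begin{enumerate}[(i)]
\item If $f$ is $R$-acyclic of degree $d$ and $\tr\tau(f)=0$, then $\vee_2^rf_*=d\,f_*\vee_1^r$. In particular, degree $1$ simple homotopy equivalences respect $\vee^r$.
\item For $R=\Z$, there is a degree $1$ homotopy equivalence that does not respect $\vee^r$. It can be chosen so that the classical Dennis trace of its torsion, in $HH_1(\Z[\pi])/H_1(\pi)$, is zero.
\end{enumerate}
\end{Th}

The error term in general is given by \eqref{eq:higher}. The last sentence of (ii) shows that $\pi_2$ really contributes to the obstruction, already for $r=1$.

\medskip
\noindent\emph{Organization of the paper.} Section~\ref{sec:int} sets up intersection products. In Section~\ref{sec:acyclic} we define $T_f$ and prove Theorem~\ref{thm:general} with $T_f$ in place of $\tr\tau(f)$. Section~\ref{sec:torsion} shows that these two classes are equal. Theorem~\ref{thm:compare} is proved in Section~\ref{sec:compare}, and Theorems~\ref{thm:formula} and~\ref{thm:higher} in Section~\ref{sec:coproduct}. Appendix~\ref{app} contains two verifications about the Dennis trace.

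\section{Lifted intersection products}\label{sec:int}

\subsection{Conventions}

Fix a Riemannian metric on $M$ and a number $\eps>0$ much smaller than the injectivity radius. Let $U_M\subset M\x M$ be the set of pairs at distance less than $\eps$. A path is \emph{short} if it stays at distance less than $\eps$ from its starting point. The space of short paths deformation retracts, fibrewise over $U_M$, onto the short geodesics. In particular, homology relative to short loops is homology relative to constant loops. Reversing a short path, or prolonging it by a bounded number of small geodesics, only replaces $\eps$ by a fixed multiple. We do this without comment.

Cap products evaluate a cochain on the back face. Thus capping with a cocycle $u$ commutes with $\del$, and $(a\x c)\cap(1\x u)=a\x(c\cap u)$ in homology. For a closed oriented $b$-manifold $B$, let $\tau_B$ be the Thom class of the diagonal, normalized by $[B\x B]\cap\tau_B=[B]$. We omit pull-backs of cohomology classes from the notation.

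For spaces $S,S'$ over $B$ and small $\eta>0$, let $S\x_\eta S'$ be the space of pairs whose images in $B$ are at distance less than $\eta$. Subdividing and capping with a Thom cocycle defines
$$C_p(S)\ot C_q(S')\longrightarrow C_{p+q-b}(S\x_\eta S'),\qquad a\cdot c=a\cdot_Bc=(a\x c)\cap\tau_B .$$
The subdivision of a simplex can be chosen to depend only on its projection to $B\x B$. The product is then natural for maps over $B$, so it passes to pairs, and
\begin{equation}\label{eq:leibniz}
\del(a\cdot c)=\del a\cdot c+(-1)^{|a|}a\cdot\del c .
\end{equation}
Geodesics map $S\x_\eta S'$ to the homotopy fibre product. If one of the two spaces is a fibration over $B$, we may therefore regard $a\cdot c$ as a class in $S\x_BS'$.

\begin{lem}\label{lem:rules}
The following hold for absolute or relative homology classes.
\begin{enumerate}[(i)]
\item Let $C\subset O\subset B$ with $C$ compact and $O$ open. Let $u\in H^*(B,B\setminus C)$, and regard $[B]\cap u$ as a class in $O$. Then $a\cdot([B]\cap u)$ projects to $a\cap u$ in the part of $S$ over the $\eta$-neighbourhood of $O$. In particular $a\cdot[B]=a$.
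\item If $a$ lies over the diagonal of $B\x B$ and $w$ lies over $B\x B$, then $a\cdot_{B\x B}w=a\cdot_B(w\cap\tau_B)$.
\item Let $f:B'\to B$ have degree $d$. For $c$ over $B$, put $f^!c=(-1)^{b(|c|+1)}[B']\cdot_Bc$, a class over $B'$. Then $f_*f^!c=d\,c$, and $a\cdot_{B'}f^!c=a\cdot_Bc$ for $a$ over $B'$.
\end{enumerate}
\end{lem}

\begin{proof}
The identity $a\cdot[B]=a$ is the normalization of $\tau_B$. Associativity of the cap product gives
$$a\cdot([B]\cap u)=(-1)^{b|u|}(a\cdot[B])\cap u,$$
with $u$ pulled back from the second factor. We use (i) with $u\ne1$ only when $b$ is even; for odd $b$ it is to be read with the sign $(-1)^{b|u|}$. The two maps $S\x_\eta B\to B$ are homotopic along geodesics of length less than $\eta$, so $u$ may be pulled back from the first factor instead. This proves (i).

Both sides of (ii) cap $a\x w$ with a Thom class of the small diagonal in $B^3$. The two Thom classes agree, as one sees by taking $a$ to be a point and $w=[B\x B]$.

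For (iii), moving $[B']$ past $c$ costs $(-1)^{b|c|}$. Flipping the factors of $B\x B$, or commuting two Thom classes, costs $(-1)^b$. The two claims then reduce to $c\cdot f_*[B']=d\,c$ and $a\cdot[B']=a$.
\end{proof}

\subsection{Relative intersection products}

Let $(\E,\R)$ be a pair over $M$, and let $PM\to M\x M$ be the path fibration. Put
$$\hat\E=\E\x_{M\x M}PM,\qquad \hat\R=\{(e,\ga)\in\hat\E\mid e\in\R,\ \ga\text{ short}\}.$$
Constant paths give an inclusion $(\E|_M,\R)\to(\hat\E,\hat\R)$ that is a homotopy equivalence on both terms. We use it to identify the homology groups of these pairs. Short geodesics give a map $\E|_{U_M}\to\hat\E$, and the intersection product of \cite{NRW,Wah} is
$$\Int_M:H_p(\E,\R)\xrightarrow{\ \cap\tau_M\ }H_{p-n}(\E|_{U_M},\R)\longrightarrow H_{p-n}(\hat\E,\hat\R).$$
For $a\in H_{p-1}(\R)$ and $T\in H_1(\La M,M)$, the class $a\cdot T$ lies in $H_{p-n}(\R\x_M\La M,\R)$. Since $\R\x_M\La M\subset\hat\E$, it defines a class in $H_{p-n}(\hat\E,\hat\R)$. This is the class appearing in Theorem~\ref{thm:general}.

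\section{Invariance of intersection products along an acyclic map}\label{sec:acyclic}

\subsection{The fake diagonal}

Let $f:M_1\to M_2$ be any map, of degree $d$. Define
$$Z=\{(m,\ga,m')\mid m,m'\in M_1,\ \ga\text{ a path in $M_2$ from $f(m)$ to $f(m')$}\}.$$
Let $Z^s\subset Z$ be the open set where $\ga$ is short, and let $Z^0=Z^s\cup\{m\neq m'\}$. Capping with $\tau_{M_1}$ and closing up the paths by small geodesics defines
$$\fix:H_{n+1}(Z,Z^0)\longrightarrow H_1(f^*\La M_2,M_1).$$
The space $Z^s$ is homotopy equivalent to $O=(f\x f)^{-1}U_{M_2}$. It carries the classes of the diagonal and of the fake diagonal,
$$[\De]=[M_1\x M_1]\cap\tau_{M_1},\qquad[\De^f]=[M_1\x M_1]\cap(f\x f)^*\tau_{M_2}.$$
The first projection sends them to $[M_1]$ and $d[M_1]$ respectively. For the second claim, push forward along $1\x f$ to get $d$ times the graph of $f$.

\begin{prop}\label{prop:pairing}
A map of pairs $F$ over $f\x f$ determines a pairing
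$$\langle-,-\rangle:H_p(\E_1,\R_1)\ot H_n(Z^0)\longrightarrow H_{p-n}(\hat\E_2,\hat\R_2)$$
with $\langle A,[\De]\rangle=F_*\Int_{M_1}A$ and $\langle A,[\De^f]\rangle=\Int_{M_2}F_*A$. For $w\in H_{n+1}(Z,Z^0)$,
$$\langle A,\del w\rangle=(-1)^{p+1}F_*\big(\del A\cdot_{M_1}\fix(w)\big).$$
\end{prop}

\begin{proof}
Both $\E_1$ and $Z$ lie over the even-dimensional manifold $M_1\x M_1$. Define $\mu:\E_1\x_\eta Z\to\hat\E_2$ by $\mu(e,(m,\ga,m'))=(F(e),\ga')$. Here $\ga'$ is $\ga$, prolonged at both ends by small geodesics so that its endpoints lie under $F(e)$.

Let $z$ be a chain in $Z^0$. The triples in its support that are not short form a compact set on which $m\ne m'$. For small $\eta$, none of them is $\eta$-close to the diagonal. Hence $\mu_*(a\cdot z)$ is a chain in $\hat\R_2$ for every chain $a$ in $\R_1$. By \eqref{eq:leibniz}, the formula $\langle A,z\rangle=\mu_*(A\cdot z)$, for $\eta$ sufficiently small, is well defined on homology.

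On $\E_1\x_\eta Z^s$, the map $\mu$ is homotopic as a map of pairs to the map that forgets the second factor and equips $F(e)$ with a geodesic. Lemma~\ref{lem:rules}(i) therefore gives
$$\langle A,[\De]\rangle=F_*(A\cap\tau_{M_1}),\qquad\langle A,[\De^f]\rangle=F_*(A\cap(f\x f)^*\tau_{M_2})=F_*A\cap\tau_{M_2}.$$
Finally, $\del A\cdot w+(-1)^pA\cdot\del w$ is a boundary by \eqref{eq:leibniz}. Since $\del A$ lies over the diagonal, Lemma~\ref{lem:rules}(ii) identifies $\mu_*(\del A\cdot w)$ with $F_*(\del A\cdot_{M_1}\fix(w))$.
\end{proof}

So for an arbitrary map, all the error terms are controlled by the one class $d[\De]-[\De^f]\in H_n(Z^0)$.

\subsection{The obstruction class}

Suppose now that $f$ is $R$-acyclic. This means that the pull-back $\bar f:\bar M_1\to\tilde M_2$ of $f$ to the universal cover is a homology isomorphism. By the Serre spectral sequence, it is equivalent to ask that the homotopy fibre of $f$ have the homology of a point. Every homotopy pull-back of $f$ or of $f\x f$ is then a homology isomorphism. In particular $d$ is a unit in $R$, and we have isomorphisms
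$$H_*(Z)\cong H_*(M_1),\qquad f_*:H_1(f^*\La M_2,M_1)\cong H_1(\La M_2,M_2).$$
The first shows that $H_{n+1}(Z)=0$ and that $d[\De]=[\De^f]$ in $H_n(Z)$.

\begin{Def}
Let $w_f\in H_{n+1}(Z,Z^0)$ be the unique class with $\del w_f=d[\De]-[\De^f]$. Set
$$T_f=d^{-1}f_*\fix(w_f)\in H_1(\La M_2,M_2).$$
\end{Def}

\begin{lem}\label{lem:Tf}
The class $T_f$ depends only on the homotopy class of $f$. Reversal of loops multiplies it by $(-1)^n$.
\end{lem}

\begin{proof}
For a homotopy $f_t$, let $(Z_I,Z_I^0)$ be the union over $t\in I$ of the pairs $(Z,Z^0)$. Capping $[I\x M_1\x M_1]$ with the Thom classes shows that $\del w_{f_0}=\del w_{f_1}$ in $H_n(Z^0_I)$. As $H_{n+1}(Z_I)=0$, we get $w_{f_0}=w_{f_1}$ in $H_{n+1}(Z_I,Z^0_I)$, and $f_*\fix$ extends to this group.

The involution $(m,\ga,m')\mapsto(m',\bar\ga,m)$ multiplies $[M_1\x M_1]$ and both Thom classes by $(-1)^n$. It therefore fixes $[\De]$, $[\De^f]$ and $w_f$, and multiplies $w_f\cap\tau_{M_1}$ by $(-1)^n$.
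\end{proof}

\begin{thm}\label{thm:defect}
If $f$ is $R$-acyclic, then for $A\in H_p(\E_1,\R_1)$,
$$\Int_{M_2}(F_*A)-d\,F_*\Int_{M_1}(A)=(-1)^pF_*(\del A)\cdot T_f.$$
\end{thm}

\begin{proof}
By Proposition~\ref{prop:pairing}, the left hand side is
$$-\langle A,\del w_f\rangle=(-1)^pF_*(\del A\cdot_{M_1}\fix(w_f)).$$
The classes $\fix(w_f)$ and $f^!T_f$ have the same image $dT_f$ under the isomorphism $f_*$, so they are equal. Now apply Lemma~\ref{lem:rules}(iii).
\end{proof}

\subsection{The converse}

Let $C$ be the compact manifold obtained from $M\x M$ by replacing the diagonal with its normal sphere bundle $SM=\del C$. Replace $C\to M\x M$ by an equivalent fibration $\E\supset C$. Then $(\E,SM)$ is a pair over $M$, and it has a class $[C]\in H_{2n}(\E,SM)$ with boundary $[SM]$.

\begin{lem}\label{lem:detect}
The map $H_1(\La M,M)\to H_n(\hat\E,SM)$ given by $T\mapsto[SM]\cdot T$ is an isomorphism.
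\end{lem}

\begin{proof}
The space $M\x M$ is the homotopy pushout of $C\leftarrow SM\to M$. Pulling back the path fibration shows that $PM$ is the homotopy pushout of $\hat\E\leftarrow SM\x_M\La M\to\La M$. This diagram contains $SM\leftarrow SM\to M$, whose homotopy pushout is $M$. Since $H_*(PM,M)=0$, the Mayer--Vietoris sequence gives
$$H_*(SM\x_M\La M,SM)\cong H_*(\hat\E,SM)\oplus H_*(\La M,M).$$
So the projection to $H_*(\La M,M)$ is onto in every degree, and its kernel maps isomorphically to $H_*(\hat\E,SM)$. By the Gysin sequence of the sphere bundle, the transfer $T\mapsto\pm[SM]\cdot T$ is an isomorphism from $H_1(\La M,M)$ onto this kernel in degree $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, with $T_f$ in place of $\tr\tau(f)$]
Theorem~\ref{thm:defect} gives (i), and the sufficiency of the conditions in (ii) and (iii).

Suppose that $f$ respects absolute intersection products. Replace $f$ by a fibration $M_1'\to M_2$. Take $\E_1=\bar M_1\x M_1$ and $\E_2=\tilde M_2\x M_1'$, with the evident map $F$. Its restriction $\bar M_1=\E_1|_{M_1}\to\E_2|_{M_2}$ is a homotopy equivalence. For $a\in H_*(\bar M_1)$ we have $\Int_{M_1}(a\x[M_1])=a$. If $\bar f_*a=0$, then $F_*(a\x[M_1])=0$, so $d\,a=0$ and $a=0$. Thus $\bar f_*$ is injective. It is surjective by Lemma~\ref{lem:rules}(iii), so $f$ is $R$-acyclic.

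Suppose that $f$ also respects relative intersection products. Let $(\E_2,\R_2)$ be the pair of Lemma~\ref{lem:detect} for $M_2$, and put $\E_1=(f\x f)^*\E_2$ and $\R_1=f^*\R_2$. As $f$ is acyclic, $F_*$ is an isomorphism, so $[C]=F_*A$ for some $A$. Theorem~\ref{thm:defect} gives $[SM_2]\cdot T_f=0$, and hence $T_f=0$.
\end{proof}

\section{The obstruction class and the torsion}\label{sec:torsion}

The following result completes the proof of Theorem~\ref{thm:general}.

\begin{thm}\label{thm:torsion}
For every $R$-acyclic map, $T_f=\tr\tau(f)$.
\end{thm}

To prove it, we use a model of $C_*\Omega M_2$ in which a matrix can be read as a chain in $Z$.

\subsection{Cell modules and their traces}\label{sec:cell}

Let $Y$ be a finite connected simplicial complex with fundamental group $\pi$. Simplices are closed and oriented, and $\hat\si$ is the barycentre of $\si$. Let $\G(\si,\rho)$ be the space of Moore homotopies $H:\si\x[0,l]\to Y$, with $l\geq0$, from the inclusion to a map with image in $\rho$. Let $HH'$ be $H$ followed by $H'(H(-,l),-)$. This makes $\G$ a topological category, with composition written from left to right. For $\si\subset\rho$, the homotopy of length zero is a morphism $\iota=\iota_{\si\rho}$.

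Composition with any $\iota$ is a homotopy equivalence on morphism spaces. For a vertex $v$, the space $\G(v,v)$ is the Moore loop space of $Y$. So the dg category $\A=C_*(\G)$ is equivalent to $C_*\Omega Y$, and $HH_*(\A)\cong H_*(\La Y)$. We view $\A$ as a dg algebra with idempotents $1_\si$. Let $\I\subset\A$ be the subalgebra spanned by the $\iota_{\si\rho}$.

Consider a finite sum $P=\bigoplus e_i\A$, where each $e_i\A$ is a shifted copy of a right module $1_{\si_i}\A$. We call $\si_i$ the \emph{type} of $e_i$. Maps between such sums are matrices, with $\phi(e_j)=\sum_ie_i\phi_{ij}$. A matrix is \emph{local} if its entries lie in $\I$. A \emph{cell module} is such a sum with a differential whose matrix $(\del_{ij})$ is local. We write $D\phi=\del\phi-(-1)^{|\phi|}\phi\del$.

A simplicial map $f:X\to Y$ gives a cell module $P(X)$. It has a generator $\si$ of type $f\si$ and degree $|\si|=\dim\si$ for each simplex of $X$, and $\del\si=\sum[\si:\rho]\,\rho\,\iota$.

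Base change to $H_0\A$ turns a cell module into a complex of free $R[\pi]$-modules, with a basis defined up to $\pm\pi$. For $P(X)$ this is the simplicial chain complex of the induced cover of $X$. Base change preserves the lowest non-zero homology group. So if the resulting complex is acyclic, then $P$ is acyclic, and hence contractible. In that case $\tau(P)$ denotes the torsion of the based complex. We normalize it so that an isomorphism $u$ from degree $1$ to degree $0$ has torsion $[u]$.

For $h\in\End(P)$ of degree $1$, define the normalized Hochschild chain
\begin{equation}\label{eq:Tr}
\Tr(h)=\sum_ih_{ii}+\sum_{i,j}(-1)^{|e_i|}\,h_{ij}\ot\del_{ji}.
\end{equation}
The entries in the first sum have degree $1$, and those in the second have degree $0$. With the convention that $a\ot b$ has boundary $ab-ba$, the boundary of $\Tr(h)$ is $\sum_i(-1)^{|e_i|}(Dh)_{ii}$. If the diagonal entries of $Dh$ lie in $\I$, this is a combination of the $1_\si$, which correspond to constant loops. We then get a class $[\Tr(h)]\in H_1(\La Y,Y)$.

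We need an algebraic and a geometric description of such classes. Both are proved in Appendix~\ref{app}.

\begin{prop}\label{prop:dennis}
If $P$ is a cell module and $Dh=1$, then $[\Tr(h)]=-\tr\tau(P)$.
\end{prop}

Let $\rho\subset\si$, $H\in\G(\si,\rho)$ and $x\in\si$. Write $\la(H,x)$ for the loop that follows the track $H(x,-)$ and then returns to $x$ along a segment in $\si$.

\begin{lem}\label{lem:loops}
Consider a Hochschild $1$-cycle modulo the $1_\si$ that is a combination of singular $1$-simplices $a$ of the spaces $\G(\si,\si)$ and of terms $H\ot\iota_{\rho\si}$. Its class in $H_1(\La Y,Y)$ is obtained by replacing $a$ with the path of loops $\la(a,\hat\si)$, and $H\ot\iota_{\rho\si}$ with the path of loops $\la(H,[\hat\rho,\hat\si])$.
\end{lem}

\subsection{From matrices to chains}\label{sec:Phi}

For use in Section~\ref{sec:compare}, we allow boundaries here. Let $N$ be a compact oriented triangulated $n$-manifold, and $X$ a subcomplex of its interior. Let $f:N\to Y$ be a simplicial map to a compact manifold triangulated with mesh much smaller than $\eps$. Define $Z(X)$ to be the space of triples $(x,\ga,y)$ with $x\in X$, $y\in N$, and $\ga$ a path from $f(x)$ to $f(y)$. Define $Z^0(X)$ and $\fix$ as before. Let $Z^{out}(X)\subset Z^0(X)$ be the subspace where $y\notin X$. For $X=N=M_1$ we recover $Z$, and $Z^{out}$ is empty.

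Let $\rho^\perp$ be the dual cell of $\rho$, oriented so that $T\rho\oplus T\rho^\perp=TN$. Then $\del\rho^\perp=(-1)^{|\rho|+1}\sum[\rho':\rho]\,\rho'^\perp$. For simplices $\si,\rho$ of $X$, define
$$\varphi:\si\x\G(f\si,f\rho)\x\rho^\perp\longrightarrow Z(X),\qquad(x,H,y)\mapsto(x,\ga,y),$$
where $\ga$ is the track $H(f(x),-)$ followed by the segment from its endpoint to $f(y)$. The segment exists because $y$ lies in a simplex containing $\rho$. These maps are compatible with passing to faces of $\si$ or of $\rho^\perp$ while composing $H$ with $\iota$.

The complex $\End(P(X))$ has a basis of elementary matrices $\si a\rho^*$, where $a$ is a singular simplex of $\G(f\si,f\rho)$. Its differential is
$$D(\si a\rho^*)=\del(\si a)\rho^*+(-1)^{|\si|+|a|+|\rho|+1}\sum_{\rho'\subset X}[\rho':\rho]\,\si(a\iota)\rho'^*.$$
The cell $\rho'^\perp$ misses $X$ when $\rho'\not\subset X$. Comparing with the formula for $\del\rho^\perp$, we see that
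$$\Phi:\End(P(X))\longrightarrow C_{*+n}(Z(X),Z^{out}(X)),\qquad\Phi(\si a\rho^*)=\varphi_*(\si\x a\x\rho^\perp),$$
is a chain map.

Call a matrix \emph{negligible} if it is the sum of a local matrix and a combination of terms $\si a\rho^*$ with $\rho\not\subset\si$. Local matrices give short paths, and $\si\cap\rho^\perp=\emptyset$ unless $\rho\subset\si$. So $\Phi$ takes negligible matrices to chains in $Z^0(X)$.

\begin{lem}\label{lem:key}
If $h$ has degree $1$ and $Dh$ is negligible, then $f_*\fix[\Phi(h)]=[\Tr(h)]$.
\end{lem}

\begin{proof}
For $\rho\subset\si$, the cell $\si\x\rho^\perp$ meets the diagonal in the cell $\si\cap\rho^\perp$, of dimension $|\si|-|\rho|$. Choose a small regular neighbourhood $V$ of the diagonal such that $(\si\x\rho^\perp)\cap V$ is contractible for $\rho\subset\si$ and empty otherwise. Let $\kappa=\Phi(-)\cap\tau_N$, with the subdivision so fine that $\kappa$ takes values over $V$.

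Define a second map $\kappa'$ in degrees $0$ and $1$ by
\begin{align*}
\kappa'(\si a\si^*)&=(-1)^{|\si|}\varphi(\hat\si,a,\hat\si)&&\text{if }|a|=0,\\
\kappa'(\si a\si^*)&=\varphi(\hat\si,a,\hat\si)&&\text{if }|a|=1,\\
\kappa'(\si a\rho^*)&=(-1)^{|\si|}[\si:\rho]\,\big(\varphi(x,a,x)\big)_{x\in[\hat\rho,\hat\si]}&&\text{if $|a|=0$ and $\rho$ is a facet of $\si$.}
\end{align*}
All other basis elements of degree at most $1$ have $\rho\not\subset\si$, and we send them to zero. The formula for $D$ shows that $\kappa'$ commutes with the differentials.

On $\si a\rho^*$, both $\kappa$ and $\kappa'$ are push-forwards of chains in $((\si\x\rho^\perp)\cap V)\x\De^{|a|}$ that do not depend on $a$. In degree $0$ these chains have the same augmentation, since $\si\x\si^\perp$ has intersection number $(-1)^{|\si|}$ with the diagonal. The method of acyclic carriers gives a chain homotopy $S$ with the same carriers, so
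$$\kappa(h)-\kappa'(h)=\del S(h)+S(Dh).$$
As $Dh$ is negligible, $S(Dh)$ consists of short paths. Hence $\kappa'(h)$ represents $\fix[\Phi(h)]$.

Now pass to $\La Y$, and slide each point $f(\hat\si)$ linearly to the barycentre of $f\si$. This turns $\kappa'(h)$ into the cycle that Lemma~\ref{lem:loops} associates to \eqref{eq:Tr}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:torsion}}

By Lemma~\ref{lem:Tf}, we may assume that $f$ is simplicial for fine smooth triangulations of $M_1$ and $Y=M_2$. Put $P_i=P(M_i)$. The simplicial chain map of $f$ is a local map $f:P_1\to P_2$. We use $\Phi$ with $X=N=M_1$.

\begin{lem}\label{lem:umkehr}
There is a local chain map $g_0:P_2\to P_1$ such that $d-fg_0$ is the boundary of a local map, and such that $[\Phi(g_0f)]=[\De^f]$ in $H_n(Z^s)$. Moreover $[\Phi(1)]=[\De]$.
\end{lem}

\begin{proof}
Write $f_1=f$ and $f_2=\id$. The rule $\si\iota\rho^*\mapsto\si\x\rho^\perp$ identifies the complex of local maps $P_j\to P_i$, shifted by $n$, with the cellular chain complex of
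$$N_{ij}=\bigcup_{f_i\si\subset f_j\rho}\si\x\rho^\perp\ \subset\ O_{ij}=(f_i\x f_j)^{-1}U_{M_2}\ \subset\ M_i\x M_j.$$
The projection to $M_i$ corresponds to evaluating a local map on the fundamental cycle of $M_j$. For $j=2$ this projection is a homology isomorphism. To see this, filter by $\dim\si$ and note that, for fixed $\si$, the cells $\rho^\perp$ that occur make up the ball $(f_i\si)^\perp$. There is therefore a local chain map $g_0$ with $g_0[M_2]=[M_1]$. The map $d-fg_0$ kills $[M_2]$, so it is the boundary of a local map.

Under $Z^s\simeq O_{11}$, the map $\Phi$ sends a local matrix to the corresponding cellular chain. The cycle $\sum\si\x\si^\perp$ lies in a tubular neighbourhood of the diagonal and projects to $[M_1]$. So it represents $[\De]$.

Similarly, $O_{12}$ is a tubular neighbourhood of the graph of $f$, and $g_0$ represents the class of the graph. Its Poincar\'e dual in $H^n_c(O_{12})$ is thus $(f\x1)^*\tau_{M_2}$. On the level of cells, duality sends $\si\x\rho^\perp$ to the cochain dual to $\si^\perp\x\rho$, with a sign depending only on dimensions. The proper map $1\x f:O_{11}\to O_{12}$ is cellular for the cells $\si^\perp\x\rho$. Pulling back these cochains along it corresponds to precomposing local matrices with $f$. So $g_0f$ is dual to $(f\x f)^*\tau_{M_2}\in H^n_c(O_{11})$, which means that it represents $[\De^f]$.
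\end{proof}

Put $g=d^{-1}g_0$, and choose a local $s_2$ with $Ds_2=1-fg$. The cone of $f$ is the cell module $P=P_2\oplus\Sigma P_1$ with $\del(\Sigma x)=fx-\Sigma\del x$. Since $f$ is acyclic, $P$ has a contraction $c$, and $\tau(P)=\tau(f)$.

Define $h'$ by $h'(y)=s_2y+\Sigma gy$ on $P_2$, and by zero on $\Sigma P_1$. Then $1-Dh'$ is a chain map that vanishes on $P_2$. So $h=h'+c(1-Dh')$ is a contraction that agrees with $h'$ on $P_2$. Write $h(\Sigma x)=kx-\Sigma s_1x$. The equation $Dh=1$ gives
$$Ds_1=1-gf.$$
This matrix is local, and Lemma~\ref{lem:umkehr} shows that $w_f=d\,[\Phi(s_1)]$. By Lemma~\ref{lem:key}, we get $T_f=[\Tr(s_1)]$.

On the other hand, \eqref{eq:Tr} gives
$$\Tr(h)=\Tr(s_2)-\Tr(s_1)+\sum\pm\,g_{ij}\ot f_{ji}.$$
The block $k$ does not contribute, because $\del$ has no component from $P_2$ to $\Sigma P_1$. The first and last terms involve only local matrices. They vanish in the normalized complex, since $\I$ has no elements of degree $1$ and $\iota_{\si\rho}\ot\iota_{\rho\si}$ only exists for $\si=\rho$. Hence $T_f=-[\Tr(h)]=\tr\tau(f)$ by Proposition~\ref{prop:dennis}.\qed

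\section{Comparing the obstruction classes and the proof of Theorem~\ref{thm:compare}}\label{sec:compare}

In this section $R=\Z$, and $f$ is a smooth homotopy equivalence of degree $1$. Theorem~\ref{thm:compare} follows from Theorem~\ref{thm:torsion} and the two propositions below.

\subsection{Wahl's class}

We recall the description in \cite[Thm 1 and Sec 5.6]{Wah}. Choose a homotopy inverse $g$, a homotopy $h_1$ from $\id$ to $gf$, and a homotopy $h_2$ from $\id$ to $fg$. Choose them together with a continuous family of paths $K(m,t,-)$ from $h_2(f(m),t)$ to $f(h_1(m,t))$, constant for $t=0,1$. Let $\tilde f$ be a small perturbation of $f$ that is transverse to $f$. Then $\underline\De^f=\{(m,m')\mid f(m)=\tilde f(m')\}$ is a closed $n$-manifold.

For $(m,m')\in\underline\De^f$, let $\delta$ be the short geodesic from $f(m)$ to $f(m')$, and put
$$\ga_{m,m',t}=\overline{K(m,t,-)}*h_2(\delta,t)*K(m',t,-).$$
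The class $\T^W_f$ is the family of these paths, closed up by small geodesics, over the locus $h_1(m,t)=h_1(m',t)$ made transverse. We orient $\underline\De^f$ so that it represents $[\De^f]$, and we orient the locus as $[I\x\underline\De^f]\cap\tau_{M_1}$.

\begin{prop}
$\T_f^W=T_f$.
\end{prop}

\begin{proof}
Define $\Psi:I\x\underline\De^f\to Z$ by
$$\Psi_t(m,m')=(h_1(m,t),\ \ga_{m,m',t},\ h_1(m',t)).$$
Up to reparametrization, $\Psi_0(m,m')=(m,\delta,m')$. So $\Psi_0$ represents $[\De^f]\in H_n(Z^s)$.

Likewise $\Psi_1(m,m')=(gf(m),fg(\delta),gf(m'))$. If $\tilde f$ is close enough to $f$, shrinking $\delta$ deforms this map within $Z^s$ to the true diagonal. There it represents $(gf)_*[M_1]=[M_1]$, because $\underline\De^f$ projects to $M_1$ with degree $1$.

So $\Psi$ defines a class in $H_{n+1}(Z,Z^0)$ with boundary $[\De]-[\De^f]$, and this class must be $w_f$. By construction its image under $f_*\fix$ is $\T^W_f$.
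\end{proof}

\subsection{The class of Kenigsberg and Porcelli}

Let $X_1\subset X_2$ be compact connected oriented manifolds of the same dimension $m$, with $X_1$ in the interior of $X_2$. Let $F_t$ be a strong deformation retraction of $X_2$ onto $X_1$, with $F_0=\id$. Let $N$ be $X_2$ with a thin outer collar attached, and let $c:N\to X_2$ collapse the collar. We use Section~\ref{sec:Phi} for the identity map of $N$. Define
$$G:I\x N\longrightarrow Z(X_2),\qquad G_t(y)=(F_t(cy),\ga,y),$$
where $\ga$ runs backwards along the track of $cy$ and then along the collar to $y$.

The boundary of $I\x N$ is mapped to $Z^0(X_2)$. At $t=1$ this holds because the fixed points of $F_1c$ are the points of $X_1$, whose tracks are constant. The class $\fix[G]\in H_1(\La N,N)$ is the family of closed tracks over the locus $F_t(cy)=y$ made transverse. It is the one-parameter fixed point class of $F$.

The class $\T_f^{KP}$ is obtained by taking $X_2=M_2\x D^k$, with $X_1$ a tubular neighbourhood of an embedding of $M_1$ that lifts $f$; see \cite{KP} and \cite[Sec 5.6]{Wah}. In this case $\tau(X_2,X_1)=\tau(f)$. By Lemma~\ref{lem:Tf} and the next result, running the tracks forwards would only change the class by a sign.

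\begin{prop}
$\fix[G]=\tr\tau(X_2,X_1)$.
\end{prop}

\begin{proof}
Triangulate $N$ finely, with $X_1$ and $X_2$ as subcomplexes. Choose a contraction of $P(X_2)/P(X_1)$, and extend its matrix by zero to $h\in\End(P(X_2))$. By Proposition~\ref{prop:dennis}, $[\Tr(h)]=-\tr\tau(X_2,X_1)$.

The chain map $e=1-Dh$ is a retraction onto $P(X_1)$. It is therefore the sum of $1_{P(X_1)}$ and of terms $\si a\rho^*$ with $\si\subset X_1$ and $\rho\not\subset X_1$. In particular $Dh$ is negligible. By Lemma~\ref{lem:key}, it suffices to show that $[G]+[\Phi(h)]=0$ in $H_{m+1}(Z(X_2),Z^0(X_2))$.

The coordinate $y$ is a fibration $Z(X_2)\to N$ with contractible fibres. So
$$H_{m+1}(Z(X_2),Z^{out}(X_2))\cong H_{m+1}(N,N\setminus X_2)=0.$$
By the exact sequence of the triple, it is enough to show that the boundary $G_1-G_0+\Phi(1)-\Phi(e)$ vanishes in $H_m(Z^0(X_2),Z^{out}(X_2))$.

For $X=X_1$ or $X_2$, call an $m$-cycle of $(Z^0(X),Z^{out}(X))$ \emph{diagonal} if it has two properties: the coordinate $y$ maps it to the fundamental class of $(N,N\setminus X)$, and its paths have diameter much smaller than $\eps$ wherever $y\in X$. Any two diagonal cycles are homologous. Indeed, by excision we may discard everything except very short paths with $y$ in a thin collar neighbourhood of $X$. These can be deformed through short paths, keeping $y$ fixed, to the section given by collapsing that collar. The class is then determined by its image under $y$.

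The cycles $G_0$ and $\Phi(1)$ are diagonal for $X_2$, so they are homologous. The chains $G_1$ and $\Phi(e)$ are cycles of $(Z^0(X_1),W)$, where $W=Z(X_1)\cap Z^{out}(X_2)$. They are diagonal for $X_1$, so they become homologous modulo the larger subspace $Z^{out}(X_1)$. It remains to see that $H_*(Z^{out}(X_1),W)=0$. This pair is the restriction of the fibration $Z(X_1)\to N$ to $(N\setminus X_1,N\setminus X_2)$. For every local system $\mathcal V$ on $N$, duality gives
$$H_*(N\setminus X_1,N\setminus X_2;\mathcal V)\cong H^{m-*}(X_2,X_1;\mathcal V)=0.$$
The Serre spectral sequence finishes the proof.
\end{proof}

\section{The string coproduct and the proof of Theorems~\ref{thm:formula} and~\ref{thm:higher}}\label{sec:coproduct}

\subsection{The formulas}

We use the description of the coproducts from \cite[Sec 5.1--5.2]{Wah}. Let $\E=\La^rM$, fibred over $M\x M$ by evaluation at $\mathbf 0$ and at $\mathbf c=(\frac12,\dots,\frac12)$. Let $\R$ consist of the maps that are constant on one of the $2r$ half-cubes. Define $J:\La^rM\x I^r\to\La^rM$ by $J(\al,\mathbf t)=\al\circ\theta_{\mathbf t}$. Here $\theta_{\mathbf t}$ acts on the $j$th coordinate by fixing $0$ and $1$, sending $\frac12$ to $t_j$, and interpolating linearly. Then $J$ maps $\La^rM\x\del I^r$ to $\R$, and
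$$\vee^rA=\reread_*\Int_MJ_*(A\x I^r).$$
On $\hat\E$, the map $\reread$ sends $(\al,\ga)$ to the family of loops $\al|_{[\mathbf s,\mathbf c]}*\bar\ga$, indexed by $\mathbf s\in\del I^r$. The subspace $\R_{T^r}$ consists of the families that are constant over one of the $2r$ halves of $\del I^r$.

All of these maps except $\Int_M$ are natural in $M$. For a cycle $A$ of degree $p$ we have $\del(A\x I^r)=(-1)^pA\x\del I^r$. So for an $R$-acyclic map, Theorem~\ref{thm:general}(i) gives
\begin{equation}\label{eq:higher}
\vee_2^r(f_*A)-d\,f_*(\vee^r_1A)=(-1)^r\reread_*\big(J_*(f_*A\x\del I^r)\cdot\tr\tau(f)\big).
\end{equation}
This proves Theorem~\ref{thm:higher}(i).

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Take $r=1$. After reversing the second loop, $\reread$ is the cutting map
$$(\al_1*\al_2,\ga)\mapsto(\al_1*\bar\ga,\ \ga*\al_2).$$
The loop $J(\al,0)$ has $\al_1$ constant and $\al_2=\al$. The loop $J(\al,1)$ has $\al_1=\al$ and $\al_2$ constant. Since $-\del I=[0]-[1]$, the right hand side of \eqref{eq:higher} is the difference of the two maps \eqref{eq:lr}, applied to $f_*A\cdot\tr\tau(f)$.
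\end{proof}

From now on $R=\Z$. Even for the string coproduct alone, acyclicity cannot simply be dropped.

\begin{ex}
Let $f$ be the degree $1$ map from the genus $2$ surface to the torus given on standard generators by $a_1,a_2\mapsto a$, $b_1\mapsto b$ and $b_2\mapsto1$. Let $\al$ be a figure eight curve with one double point and with lobes freely homotopic to $a_1$ and $a_2^{-1}$. Let $A$ be the circle of its rotations. As $f\al$ is null-homotopic, $f_*A=0$. The double point contributes twice to $\vee_1A$, and
$$f_*(\vee_1A)=\pm[a]\x[a^{-1}]\pm[a^{-1}]\x[a]\neq0.$$
So the formula of Theorem~\ref{thm:formula} fails for $f$, whatever class is put in place of $\tr\tau(f)$.
\end{ex}

\subsection{Non-invariance of the higher coproducts}

Let $C_5=\langle t\rangle$ be cyclic of order $5$. The element $u=t+t^{-1}-1$ is a unit of $\Z[C_5]$, with inverse $t^2+t^3-1$. Its classical Dennis trace in $HH_1(\Z[C_5])=\mathbb F_5[C_5]\,dt/t$ is
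\begin{equation}\label{eq:dlog}
u^{-1}du=(-2t-t^2+t^3+2t^4)\,dt/t.
\end{equation}
The coefficient of $t^i$ is its component in $H_1(\La_{t^i}BC_5)=\Z/5$, where $\La_g$ denotes the component of the loop $g$.

Let $M_2$ be closed and oriented, of odd dimension at least $5$, with $C_5\subset\pi_1M_2$. Any $x\in\operatorname{Wh}(\pi_1M_2)$ is the torsion of an $h$-cobordism on $M_2$. By the duality formula, the induced equivalence from the other end has torsion $-x-\bar x$ \cite[\S10--11]{Mil}. Since $\bar u=u$, every even multiple of $[u]$ is the torsion of a degree $1$ homotopy equivalence $M_1\to M_2$.

\begin{lem}\label{lem:moore}
Let $X=S^1\cup_5D^2$. Then $H_1(\La_tX)\cong\Z/25$, and the component of $\tr[u]$ in this group is a generator.
\end{lem}

\begin{proof}
We have $\pi_2X=(1-t)\Z[C_5]$ inside the cellular $2$-chains of $\tilde X$. The evaluation fibration gives an exact sequence
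$$\pi_2X\xrightarrow{\ 1-t\ }\pi_2X\longrightarrow\pi_1(\La_tX)\longrightarrow C_5\longrightarrow1.$$
The cokernel of the first map is $\Z/5$, generated by $1-t$.

Rotating the loop $S^1\subset X$ gives an element of $\pi_1(\La_tX)$ that maps to $t$. Its fifth power is a torus in the $1$-skeleton whose circle of basepoints bounds the $2$-cell. Cut the torus along this circle and cap off both ends with the $2$-cell. In $\tilde X$ the two caps have opposite orientations and differ by $t$, so the resulting sphere generates the cokernel. Hence $\pi_1(\La_tX)\cong\Z/25$. This group surjects onto $H_1(\La_tBC_5)=\Z/5$, where $\tr[u]$ is non-zero by \eqref{eq:dlog}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}(ii)]
Let $Q$ be the boundary of a smooth regular neighbourhood of $X$ in $\mathbb R^5$. The projection $Q\to X$ is an isomorphism on $\pi_1$. Choose an odd $k>r$, put $M_2=Q\x S^k$, and let $f:M_1\to M_2$ have torsion $10[u]$. The classical trace of this torsion vanishes, because $HH_1(\Z[C_5])$ is killed by $5$.

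As $\La S^k$ is simply connected, $T=\tr\tau(f)$ comes from $H_1(\La Q,Q)$. By Lemma~\ref{lem:moore}, its component $T_t\in H_1(\La_tQ)$ satisfies $2T_t\ne0$.

For $x\in S^k$, let $s_x(y)=y-2\langle x,y\rangle x$ be the associated reflection. Write $S^k=S^{k-r}\wedge(I^r/\del I^r)$, with basepoint $y_0$, and define
$$\beta:S^k\x S^{k-r}\longrightarrow\La^rS^k,\qquad\beta(x,z)=s_x(z\wedge-).$$
Choose $A$ with $f_*A=[Q]\x\beta_*[S^k\x S^{k-r}]$. Represent $T$ by loops in $Q\x\{-y_0\}$. The point $-y_0$ is a regular value of $x\mapsto s_x(y_0)$, with preimages $\pm y_0$. These give the same reflection, and they count with the same sign because $k$ is odd. Hence
$$f_*A\cdot T=\pm2\,T\x\beta_*[\{y_0\}\x S^{k-r}].$$

Consider the components of $\maps(T^r,M_2)$ in which every circle $S^1\x\{\mathbf s\}$ represents $t^{-1}$. They are disjoint from $\R_{T^r}$. Project the error term \eqref{eq:higher} to their homology, and restrict to the circle with $\mathbf s=(0,\frac12,\dots,\frac12)$. Along $[\mathbf s,\mathbf c]$, the map $J(\al,\mathbf t)$ is the loop $v\mapsto\al(vt_1,t_2,\dots,t_r)$. We therefore obtain
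$$\pm2\,\bar T_t\x\xi\ \in H_k(\La Q\x\La S^k),$$
where $\bar T_t$ is the reverse of $T_t$, and $\xi$ is a family of loops parametrized by $S^{k-r}\x\del I^r$. This family sweeps out $S^k$ with degree $\pm1$, so $\xi$ generates a direct summand $\Z$ of $H_{k-1}(\La S^k)$. The error term is thus non-zero.
\end{proof}

\subsection{An obstruction that the coproduct does not see}

\begin{prop}\label{prop:invisible}
There is a degree $1$ homotopy equivalence of closed $5$-manifolds with $\tr\tau(f)\neq0$ that respects the string coproduct on integral homology.
\end{prop}

\begin{proof}
Let $M=M_2$ be the connected sum of $L(5,1)\x S^2$ and the $5$-torus, so that $\pi=C_5*\Z^5$. Let $f$ have torsion $2[u]$. The class $T=\tr\tau(f)$ is non-zero, by \eqref{eq:dlog} and the retraction $\pi\to C_5$. Let $M_0\subset M$ be the punctured copy of $L(5,1)\x S^2$. By naturality of the trace, $T$ comes from $H_1(\La M_0)$.

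We first determine the $\pi$-modules $V_q=H_q(\Omega M,*)$, for the conjugation action. The cover $\tilde M_0$ is $S^3\x S^2$ with five discs removed. It is equivalent to the wedge of $S^3$, $S^2$ and four of its five boundary spheres. The sum of all five is the Whitehead product of the first two spheres, up to sign. The group $C_5$ fixes the homotopy classes of $S^3$ and $S^2$, and permutes the boundary spheres.

The universal cover of the punctured torus is equivalent to the wedge of its boundary spheres. So $\tilde M$ is equivalent to a wedge of copies of $\tilde M_0$, indexed by $j\in\pi/C_5$. By the Bott--Samelson theorem, $H_*(\Omega\tilde M)$ has generators $x_j,y_j$ for $j\in\pi/C_5$ and $z_g$ for $g\in\pi$, with relations
$$x_jy_j-y_jx_j=\pm\sum_{g\in j}z_g.$$
The words containing no $x_jy_j$ form a basis, and $\pi$ permutes them. Every non-empty word has finite stabilizer, and every non-trivial conjugacy class of $\pi$ is infinite. Since $H_*(\Omega M)=H_*(\Omega\tilde M)\ot\Z[\pi]$, each $V_q$ is a permutation module with only infinite orbits. Consequently
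$$H^0(\pi;V_q)=0\qquad\text{and}\qquad H^1(C_5;V_q)=0.$$

Let $c$ be an embedded circle in $M_0$. Intersection with $c$ is a map
$$H_*(\La M,M)\longrightarrow H_{*-4}(\La M|_c,c).$$
It is compatible with the Serre spectral sequences, and under Poincar\'e duality it is given on second pages by the restriction $H^i(M;V_q)\to H^i(c;V_q)$ \cite{Mei}. For $i=0$ the source vanishes. For $i=1$ the map factors through $H^1(C_5;V_q)=0$. For $i\ge2$ the target vanishes. So every class has filtration at least $1$, and its image has filtration at least $2$ and is zero.

The class $T$ is a sum of circles of loops whose basepoints run over such circles $c$. For any $B\in H_*(\La M)$, the class $B\cdot T$ is therefore represented by pairs $(\al,\ga)$ with $\al$ constant. On such pairs the two maps \eqref{eq:lr} agree up to reparametrization. So the error term in Theorem~\ref{thm:formula} vanishes.
\end{proof}

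\appendix

\section{The Dennis trace of a cell module}\label{app}

We keep the notation of Section~\ref{sec:cell}.

\begin{proof}[Proof of Lemma~\ref{lem:loops}]
The Hochschild complex of $\A$ computes the homology of the cyclic nerve of $\G$, and the cyclic nerve maps to $\La B\G$ by a weak equivalence \cite{Goo}. To compare $B\G$ with $Y$, let $\G'$ be the topological category with objects $(\si,x)$ for $x\in\si$. It has a morphism $(x,H)$ from $(\si,x)$ to $(\rho,H(x,l))$ for each $H\in\G(\si,\rho)$ of length $l$. There are weak equivalences
$$B\G\xleftarrow{\ q\ }B\G'\xrightarrow{\ e\ }Y.$$
The map $q$ forgets $x$. The map $e$ sends the point with barycentric coordinates $(t_i)$ in the simplex $(x,H_1,\dots,H_k)$ to $(H_1\cdots H_k)\big(x,\sum_it_i(l_1+\dots+l_i)\big)$. At a vertex of $Y$ this restricts to the usual map $B\Omega Y\to Y$. So $q$ and $e$ induce the usual isomorphism $HH_*(\A)\cong H_*(\La Y)$. We lift the given cycle along $q$, up to reparametrization of loops, and apply $e$.

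An endomorphism $H$ of $\si$ gives the loop in $B\G$ formed by its edge. Lift it to the edge $(\hat\si,H)$, followed by the segment back to $\hat\si$ in the space of objects. The image under $e$ is $\la(H,\hat\si)$. This deals with the terms $a$, and it sends the identities to constant loops.

The term $H\ot\iota$ gives a path of loops from the edge $\iota H$ to the edge $H\iota$. It sweeps out the two triangles $(\iota,H)$ and $(H,\iota)$. Lift both triangles starting from $x=\hat\rho$. Close them up with the square formed by the edges $(x',\iota)$, for $x'$ on the segment from $H(x,l)$ to $x$. Since $e$ collapses all edges $(x',\iota)$, it maps this path of loops to reparametrizations of the single loop $\la(H,\hat\rho)$. To arrive at the chosen lift of $H\iota$, we finally move $x$ from $\hat\rho$ to $\hat\si$. This move is constant under $q$, and $e$ maps it to $\la(H,[\hat\rho,\hat\si])$.
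\end{proof}

For Proposition~\ref{prop:dennis} we use three standard facts.

\begin{enumerate}[(a)]
\item The Dennis trace is a natural transformation $K\to HH$ of Morita invariant functors from dg categories to spectra. It takes the class of an object to the class of its identity, and a unit $u$ to $u^{-1}\ot u$. See \cite[\S5]{Kel} and \cite[\S10]{BGT}.

\item For a connective dg algebra, base change to $H_0$ is an isomorphism on $K_1$. A based acyclic complex determines a loop in $K$-theory, in which acyclicity joins the complex to $0$, and so does additivity together with a matching of the even and odd generators. This loop represents the torsion, up to a universal sign. See \cite[Lectures 20 and 27]{Lur}, and \cite[\S3]{Har} for a recent account.

\item Let $CH$ denote the normalized Hochschild complex. The inclusion of $CH(\A)$ into the Hochschild complex of the dg category of cell modules is a quasi-isomorphism. It has a left inverse, the generalized trace, which inserts copies of the matrix $\del$ in all possible ways and then takes the supertrace. See \cite[\S3]{Shk} and \cite[\S2.3]{Seg}. The formula has coefficients $\pm1$ and is finite, since $\del$ is strictly triangular. It is natural in $\A$, and on a single endomorphism of degree $1$ it is \eqref{eq:Tr}.
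\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:dennis}]
Two contractions of $P$ differ by a boundary in $\End(P)$, so by (c) the class $[\Tr(h)]$ depends only on $P$. Both sides of the asserted equation are additive in $P$. Both vanish on any shift of the cone of a map $\iota_{\si\rho}$. For the left hand side, this is because the cone is already contractible over the category built from the simplex $\rho$, and $H_1(\La\rho,\rho)=0$.

Now $Y$ is connected and $P$ has Euler characteristic zero. After adding such cones, we may therefore assume that $P$ has equally many even and odd generators of each type.

Since $\del$ is local, $P=Q\ot_\I\A$ for a cell module $Q$ over $\I$. Let $\mathcal C_\I$ and $\mathcal C_\A$ be the dg categories of cell modules over $\I$ and over $\A$. Let $\mathcal N_\A\subset\mathcal C_\A$ be the full subcategory of contractible modules, and let $\mathcal N_\I\subset\mathcal C_\I$ be its preimage. The $K$-theory and Hochschild homology of $\mathcal N_\A$ vanish. So (a) gives a commutative diagram
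$$\begin{array}{ccccccc}
K_0(\mathcal N_\I)&\cong&K_1(\mathcal N_\A,\mathcal N_\I)&\longrightarrow&K_1(\mathcal C_\A,\mathcal C_\I)&\longleftarrow&K_1(\A)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
HH_0(\mathcal N_\I)&\cong&HH_1(\mathcal N_\A,\mathcal N_\I)&\longrightarrow&HH_1(\mathcal C_\A,\mathcal C_\I)&\longleftarrow&HH_1(\A),
\end{array}$$
in which the relative groups are those of the cofibres.

Start with $[Q]\in K_0(\mathcal N_\I)$. Its trace is the class of $1_Q$. In $HH_1(\mathcal C_\A,\mathcal C_\I)$ this becomes the relative cycle $h$, whose boundary is $1_Q$. On the other hand, our assumption on the generators means that the additivity path in (b) is defined over $\I$. So the loop in (b) has the same image in $K_1(\mathcal C_\A,\mathcal C_\I)$ as $[Q]$.

Now apply (c). The complex $CH(\I)$ is spanned by the $1_\si$, which map to constant loops. We obtain $[\Tr(h)]=\pm\tr\tau(P)$ in $H_1(\La Y,Y)$, with a sign that does not depend on $\I$, $\A$ or $P$. To find it, run the same argument for $\del e_1=e_0u$, where $u$ is a strictly invertible arrow generating $\I$. The torsion is $[u]$, the contraction is $h(e_0)=e_1u^{-1}$, and \eqref{eq:Tr} gives $\Tr(h)=-u^{-1}\ot u$. So the sign is $-1$.
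\end{proof}

\end{document}
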